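\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Zero cycles on homogeneous varieties via eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
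We give a short proof of Krashen's theorem that the group $A_0(X)$ of
zero cycles of degree $0$ vanishes for certain Severi-Brauer flag
varieties and involution varieties. We describe effective cycles by
the eigenspaces of an operator depending on free parameters, so that a
line between two parameter values gives a rational equivalence. The
proof works over any field, and uses neither prime to $p$ closures nor
induction. It also removes the bound on the index in the symplectic
case.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Swan \cite{Swan} and Karpenko \cite{Kar}, a zero cycle
on a smooth projective quadric of positive dimension is determined up
to rational equivalence by its degree. It is natural to ask which other
projective homogeneous varieties $X$ have this property, that is, when
the kernel $A_0(X)$ of the degree map on $\CH_0(X)$ is trivial. Krashen
\cite{Kra} found such varieties for groups of every classical type. The
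purpose of this paper is to derive all of his vanishing results from
one lemma about eigenspaces.

In type $A_n$ (theorem \ref{0_flag}), $X$ is the variety of flags of
right ideals of reduced dimensions $n_1,\dots,n_r$ in a central simple
algebra $A$. Put $d=\gcd(n_1,\dots,n_r,\ind A)$. We prove that
$A_0(X)=0$ if $d$ is prime to $\ind(A)/d$, or if $d=2$ and $A$ has
exponent $2$ or index $4$. In these cases the variety of \'etale
subschemes of $X$ of minimal degree is moreover R-trivial. This contains
\cite[Theorem 7.3]{Kra}, and in particular Panin's theorem on
Severi-Brauer varieties.

In types $B_n$ and $D_n$ (theorem \ref{0_orth}), we prove that
$A_0(X)=0$ for the involution variety of any algebra with orthogonal
involution. This is \cite[Theorem 8.8]{Kra}. Algebras of index $2$ had
been treated by Merkurjev \cite{Mer}.

In type $C_n$ (theorem \ref{0_symp}), we prove that $A_0(X)=0$ for the
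variety $V_2(A,\sigma)$ of a symplectic involution when $\ind A\le 4$.
This is \cite[Theorem 8.13]{Kra}. A short supplement (theorem
\ref{0_symp_all}) gives the same result for every index. That case is
left open in \cite{Kra}, and we know of no earlier proof.

The argument of \cite{Kra} passes to prime to $p$ closed fields, and
there reduces by induction to cycles of minimal degree, using Hilbert
schemes and iterated symmetric powers. Those cycles are then studied
through moduli spaces of \'etale subalgebras. Chernousov and Merkurjev
\cite{CM} gave a characteristic free method in which one deforms the
residue fields of points, again after a reduction to minimal degree over
special fields. Theirs is the work closest to the present one.

Here the reduction to minimal degree is not needed. Geometrically, $m$
points of a Grassmannian are subspaces $x_1,\dots,x_m$ of a vector space
$V$. We record them by the \emph{external} direct sum $U=\bigoplus x_i$,
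the natural map $\phi:U\to V$, and an operator $a$ on $U$ whose
eigenspaces are the $x_i$. This makes sense however large $m$ is. The
conditions on the $x_i$ are then solved by the following formulas, in
which $\omega,\omega'$ are arbitrary alternating forms on $U$, and $b$
is a fixed bilinear form such that $b(v,v)=0$ defines the quadric.
\[
\begin{array}{ll}
\text{Severi-Brauer varieties:} & a \text{ arbitrary},\\
V_2(A) \text{ with } \exp A\mid 2: & a=\omega^{-1}\omega',\\
\text{orthogonal involution varieties:}\quad & a=\omega^{-1}(\omega'+\phi^*b).
\end{array}
\]
In the symplectic case there is a similar formula for $m=2$, and we
reach larger $m$ by counting pairs of points.

Several ingredients are borrowed. The links of section \ref{cycles} are
a version for \'etale algebras of the equivalence of fields in
\cite{CM}, and are close to the R-equivalence on symmetric powers in
\cite{Kra}. Moving a generator of an \'etale subalgebra along a line
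comes from \cite{KS} and \cite[\S 6.1]{Kra}. The second formula above is
a form of Saltman's Pfaffian argument \cite[\S 6.3]{Kra}, and both uses
of the Pl\"ucker quadric follow \cite[Lemma 6.5, Proposition 8.10]{Kra}.
What is added here is the treatment of all degrees at once, the third
formula, and the counting of pairs. No result of \cite{Kra} or \cite{CM}
is assumed, nor are the theorems of Panin, Swan, Karpenko and Merkurjev.

Other results in this direction are not reproved here. The paper
\cite{CM} also treats $d=2$ with exponent not divisible by $4$, as well
as exceptional groups. Bounds on the torsion for further flag varieties
are given in \cite{Kra2} and \cite{CH}, and those of \cite{CH} give the
vanishing in the coprime case above over any field. Homogeneous
varieties with $A_0(X)\ne0$ can be found in \cite{Kra} and \cite{CM}.

\section{Preliminaries and notation}\label{notation}

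Let $F$ be a field with algebraic closure $\Fb$. For a projective
variety $X$, we write $\ind X$ for the greatest common divisor of the
degrees of its closed points, and $X^{(m)}$ for the variety of unordered
$m$-tuples of distinct points. Thus $X^{(m)}$ parametrizes \'etale
closed subschemes of degree $m$. A variety is \emph{R-trivial} if it has
an $F$-point and any two $F$-points are joined by a chain of rational
curves defined over $F$.

Let $A$ be a central simple $F$-algebra. Our reference for algebras and
involutions is \cite{KMRT}. A finite right $A$-module $W$ is determined
up to isomorphism by its reduced dimension $\dim_FW/\deg A$, and the
values which occur are the multiples of $\ind A$. We fix an
identification $A_{\Fb}=\End(V)$, and identify a subspace $x\subset V$
with the right ideal $\Hom(V,x)$. An involution $\sigma$ on $A$, always
of the first kind, is adjoint over $\Fb$ to a nondegenerate symmetric or
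alternating form $\form{\ }{\ }$ on $V$. The letter $X$ will denote one
of the following varieties.

\begin{itemize}
\item The variety $V_{n_1,\dots,n_r}(A)$ of flags of right ideals of
reduced dimensions $0<n_1<\dots<n_r<\deg A$. It has a point over a field
$K$ if and only if $\ind A_K$ divides every $n_i$.

\item The involution variety $V(A,\sigma)\subset V_1(A)$ of an
orthogonal involution, with $\deg A\ge3$. It is defined by
$\sigma(I)\ell I=0$, where $\ell=1/2$. In characteristic $2$ we read
``orthogonal involution'' as ``quadratic pair'', and take for $\ell\in
A$ an element with $\ell+\sigma(\ell)=1$ defining the pair
\cite[(5.7)]{KMRT}. In either case $X_{\Fb}$ is the quadric of
$q(v)=\form{v}{\ell v}$, whose polar form is $\form{\ }{\ }$. (In degree
$2$ this scheme is finite, and there is nothing to prove when it is
integral.)

\item The variety $V_2(A,\sigma)\subset V_2(A)$ of a symplectic
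involution, with $\deg A\ge4$. It is defined by $\sigma(I)I=0$, and its
$\Fb$-points are the totally isotropic planes in $V$.
\end{itemize}

Finite fields may be set aside at once. Vanishing of $A_0$ over $F$
follows from vanishing over $F(s)$, because specialization at $s=0$ is
left inverse to restriction \cite[\S 20.3]{Ful}. A flag variety over a
finite field is split, so it has index $1$, and it is R-trivial because
$\mathrm{SL}_n(F)$ is transitive on flags and is generated by elementary
matrices. \emph{In all proofs we therefore assume that $F$ is infinite.}
In particular, the $F$-points of an affine space are Zariski dense in
its $\Fb$-points.

We need two standard lemmas. For the second, compare
\cite[Theorem 9.2]{GLL}.

\begin{Lem}\label{cell}
Let $F$ be infinite, and let $L$ be an \'etale $F$-algebra of degree $m$
with $X(L)\neq\emptyset$.
\begin{enumerate}
\item For $x,y\in X(L)$ there are $z\in X(L)$ and two morphisms
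$\bA^1_L\to X$, sending $0,1$ to $x,z$ and to $y,z$ respectively.
\item The set $X(L)\times L$ is Zariski dense in
$(X\times\bA^1)(L\otimes\Fb)=(X(\Fb)\times\Fb)^m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Over any field, a rational point of a projective homogeneous variety has
an open neighborhood isomorphic to an affine space. This is its orbit
under the unipotent radical of a parabolic subgroup opposite to its
stabilizer \cite[20.5, 21.20]{Bor}. Apply this over each field factor of
$L$. For (1), choose $z$ in the intersection of the neighborhoods of $x$
and $y$, and draw two lines. For (2), with $n=\dim X$, the set $L^{n+1}$
is dense in $(L\otimes\Fb)^{n+1}$, which is open in the irreducible
variety $(X(\Fb)\times\Fb)^m$.
\end{proof}

\begin{Lem}\label{separable}
The group $\CH_0(X)$ is generated by closed points with separable
residue field.
\end{Lem}

\begin{proof}
Let $x$ be a closed point and $n=\dim X$. Choose a very ample line
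bundle $H$ such that $\cI_x\otimes H$ is globally generated. Then the
sections of $\cI_x\otimes H^2$ generate this sheaf and embed
$X\setminus\{x\}$ in a projective space. As $X$ is smooth, $n$ general
such sections generate the maximal ideal at $x$, and by Bertini's
theorem \cite[6.11]{Jou} they cut out an \'etale subscheme $Z$ of
$X\setminus\{x\}$. Likewise $n$ general sections of $H^2$ cut out an
\'etale subscheme $Z'$. Hence $[x]+[Z]=c_1(H^2)^n=[Z']$.
\end{proof}

\section{Cycles and equivalence relations}\label{cycles}

\begin{Def}
An \'etale $F$-algebra $L$ is \emph{admissible} for $X$ if
$X(L)\ne\emptyset$. A \emph{link} from $x_0\in X(L_0)$ to $x_1\in
X(L_1)$ consists of an open set $S\subset\bA^1$ containing $0$ and $1$,
a finite \'etale cover $C\to S$ with fiber $\Spec L_i$ over $i=0,1$, and
a morphism $C\to X$ restricting to $x_i$ on these fibers. The algebras
$L_0,L_1$ are \emph{linked} if there is a link for some $x_0,x_1$. We
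say that $X$ is \emph{linked in degree $m$} if admissible algebras of
degree $m$ exist and any two of them are linked.
\end{Def}

\begin{Rem}\label{same_fields}
A smooth curve maps to the projective variety $X$ if and only if $X$ has
a point over the function field of each component. So two varieties
which have points over the same extensions of $F$ have the same
admissible algebras and the same pairs of linked algebras.
\end{Rem}

\begin{Lem}\label{class}
For $x\in X(L)$, the class $x_*[\Spec L]\in\CH_0(X)$ depends only on
$L$. If we denote it by $[L]$, then $[L_0]=[L_1]$ whenever $L_0$ and
$L_1$ are linked.
\end{Lem}

\begin{proof}
Given a link, $C\to X$ extends to the normalization of $\bP^1$ in $C$.
On this projective curve the fibers over $0$ and $1$ differ by the
divisor of $s/(s-1)$, where $s$ is the coordinate on $\bA^1$. So the two
ends of a link have the same class. By lemma \ref{cell}(1), any two
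points of $X(L)$ are joined by two links.
\end{proof}

If $L$ is admissible and $L'$ is \'etale of constant rank $n$ over $L$,
we may compute $[L']$ using a point which comes from $X(L)$. This gives
\begin{equation}\label{rank}
[L']=n[L].
\end{equation}

\begin{Prop}\label{criterion}
\leavevmode
\begin{enumerate}
\item If $[L_0]=[L_1]$ for all admissible algebras $L_0,L_1$ of the same
even degree, then $A_0(X)=0$.
\item If $X$ is linked in degree $m=\ind X$, then $X^{(m)}$ is
R-trivial.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) By lemma \ref{separable}, an element of $A_0(X)$ has the form
$[L_0]-[L_1]$ with $L_0,L_1$ of the same degree. It equals
$[L_0\times L_0]-[L_0\times L_1]$, which is zero.

(2) Let $L$ be \'etale of degree $m$. The image of any $\Spec L\to X$
has degree divisible by $m$, so this morphism is a closed embedding.
Hence, for a link of degree $m$, the map $C\to X\times S$ is a closed
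embedding after shrinking $S$ around $0$ and $1$. It defines a morphism
$S\to X^{(m)}$ joining the two ends. By the hypothesis and lemma
\ref{cell}(1), the set $X^{(m)}(F)$ is nonempty and any two of its
points are joined by a chain of links.
\end{proof}

\section{Parameter spaces for \'etale algebras}\label{parameters}

In this section $X\subset V_k(A)$ is $V_k(A)$ itself or one of the two
involution varieties. For a finite right $A$-module $W$, put
$U=W\otimes_AV$, so that $W_{\Fb}=\Hom(V,U)$. Then $\End_A(W)$ and
$\Hom_A(W,A)$ become $\End(U)$ and $\Hom(U,V)$ over $\Fb$. Eigenvalues
and eigenspaces always refer to the action on $U$.

Let $L$ be admissible of degree $m$. Choose $x\in X(L)$ and a generator
$\lambda$ of the algebra $L$, which exists because $F$ is infinite. Over
$\Fb$ these become $k$-dimensional subspaces $x_1,\dots,x_m\subset V$
and distinct scalars $\lambda_1,\dots,\lambda_m$. The point $x$ is a
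right ideal $I\subset A\otimes L$, which has reduced dimension $km$ as
an $A$-module. In particular,
\begin{equation}\label{divides}
\ind A\mid km.
\end{equation}

For any $m$ satisfying \eqref{divides}, fix a module $W$ of reduced
dimension $km$. An isomorphism $I\cong W$ turns multiplication by
$\lambda$ and the map $1\otimes\Tr_{L/F}$ into elements
$a\in\End_A(W)$ and $\phi\in\Hom_A(W,A)$. We have $F[a]\cong L$, and
\begin{equation}\label{pair}
U=x_1\oplus\dots\oplus x_m,\qquad a|_{x_i}=\lambda_i,\qquad
\phi|_{x_i}=(x_i\hookrightarrow V).
\end{equation}
We call any $(a,\phi)$ obtained in this way a \emph{pair for $L$}.

\begin{Lem}\label{key}
Let $T$ be an open subset of an affine space over $F$, and let
$\tau\mapsto(a_\tau,\phi_\tau)$ be a morphism from $T$ to
$\End_A(W)\times\Hom_A(W,A)$. Assume the following.
\begin{enumerate}
\item[(a)] For $\tau\in T(\Fb)$, every eigenspace $N$ of $a_\tau$ has
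dimension at least $k$, and $\phi_\tau(N)\in X(\Fb)$ whenever
$\dim N=\dim\phi_\tau(N)=k$.
\item[(b)] For $K=F$ and $K=\Fb$, every admissible $K$-algebra of degree
$m$ has a pair of the form $(a_\tau,\phi_\tau)$ with $\tau\in T(K)$.
\end{enumerate}
Then $X$ is linked in degree $m$.
\end{Lem}

\begin{proof}
Shrink $T$ to the locus where $a_\tau$ has at least $m$ distinct
eigenvalues and $\phi_\tau$ kills no eigenvector of $a_\tau$. Both
conditions are open, the second because $\bP(U)$ is proper. By
\eqref{pair}, hypothesis (b) still holds. Applied to $\Fb^m$, it shows
that $T$ is nonempty, so $T(F)\ne\emptyset$.

Since $\dim U=km$, it follows from (a) that each $a_\tau$ is now
diagonalizable with exactly $m$ eigenspaces, all of dimension $k$, and
that $\phi_\tau$ maps them isomorphically to points of $X$. At every
point of the reduced scheme $T$, the powers $1,a,\dots,a^{m-1}$ are thus
independent and $a^m$ lies in their span. Hence
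$\cO_T[a]=\cO_T[t]/(P)$, with $P$ monic of degree $m$ and separable at
every point. So $C=\Spec\cO_T[a]$ is finite \'etale over $T$, with fiber
$\Spec F[a_\tau]$ at $\tau\in T(F)$.

On the reduced scheme $C$, the endomorphism $a-t$ of $W\otimes\cO_C$ has
constant rank, and $\phi$ is fiberwise injective on its kernel. So
$\phi(\ker(a-t))$ is a subbundle of right ideals in $A\otimes\cO_C$, and
it defines a morphism $C\to X$. The algebras $F[a_\tau]$ with $\tau\in
T(F)$ are therefore admissible. Any two of them are linked, by
restricting $C$ to the line through the two parameters. By (b), they
include every admissible algebra of degree $m$.
\end{proof}

Our verifications of (b) will be valid over any infinite field, so we
write them only for $K=F$.

To construct such families we use forms on $U$. Suppose that $A$ has an
involution $\sigma$. Let $\Bil(W)$ be the space of $F$-bilinear maps
$h:W\times W\to A$ such that
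$h(w\alpha,w'\alpha')=\sigma(\alpha)h(w,w')\alpha'$ for
$\alpha,\alpha'\in A$. The rule
\[
(w\otimes v,\ w'\otimes v')\longmapsto\form{v}{h(w,w')v'}
\]
identifies $\Bil(W)_{\Fb}$ with the space of all bilinear forms on $U$.
Transposition is given by $h^t(w,w')=\pm\sigma(h(w',w))$, according to
the symmetry of $\form{\ }{\ }$. So the $F$-subspace
$\Alt(W)=\{h-h^t\}$ becomes the space of alternating forms on $U$. We
regard elements of $\Bil(W)$ as forms on $U$, and call them defined over
$F$. For $W=A$, the forms $\form{v}{\alpha v'}$ on $V$ with $\alpha\in
A$ are defined over $F$.

Write $\omega a$ for the form $\omega(u,au')$. If $\omega$ is
nondegenerate, let $\omega^{-1}\beta$ be the unique operator $a$ with
$\omega a=\beta$. These operations, and pullback along $\phi$, are
morphisms defined over $F$.

\begin{Lem}\label{pencil}
Suppose that $A$ has an involution and that $k=2$.
\begin{enumerate}
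\item Let $\omega,\omega'$ be alternating forms on $U$, with $\omega$
nondegenerate. The $\mu$-eigenspace of $\omega^{-1}\omega'$ is the
radical of $\omega'-\mu\omega$, and has even dimension.
\item If $(a,\phi)$ is a pair for $L$, then $a=\omega^{-1}\omega'$ for
some $\omega,\omega'\in\Alt(W)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) holds because $\dim U$ and the rank of an alternating form are
even. For (2), consider the linear space of $\omega\in\Alt(W)$ such that
$\omega a\in\Alt(W)$. Over $\Fb$ it contains a nondegenerate form,
namely the orthogonal sum of nonzero alternating forms on the planes
$x_i$. By density it contains one over $F$.
\end{proof}

\section{Severi-Brauer flag varieties}\label{flags}

\begin{Prop}\label{sb1}
The variety $V_1(A)$ is linked in every degree $m$ with $\ind A\mid m$.
\end{Prop}

\begin{proof}
Apply lemma \ref{key} to $T=\End_A(W)\times\Hom_A(W,A)$.
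\end{proof}

\begin{Prop}\label{sb2}
If $\exp A\mid2$, then $V_2(A)$ is linked in every degree $m$ with
$\ind A\mid 2m$.
\end{Prop}

\begin{proof}
By Albert's theorem \cite[(3.1)]{KMRT}, $A$ has an involution. Let $T$
consist of the $(\omega,\omega',\phi)\in\Alt(W)^2\times\Hom_A(W,A)$ with
$\omega$ nondegenerate, and put $a=\omega^{-1}\omega'$. The two parts of
lemma \ref{pencil} give the two hypotheses of lemma \ref{key}.
\end{proof}

\begin{Thm}\label{0_flag}
Let $X=V_{n_1,\dots,n_r}(A)$, and put $d=\gcd(n_1,\dots,n_r,\ind A)$ and
$e=\ind(A)/d$. Assume one of the following:
\begin{enumerate}
\item $d$ and $e$ are relatively prime;
\item $d=2$ and $\exp A\mid2$;
\item $d=2$ and $\ind A=4$.
\end{enumerate}
Then $\ind X=e$, the variety $X^{(e)}$ is R-trivial, and $A_0(X)=0$.
\end{Thm}

Condition (1) holds if $d=1$, if $d=\ind A$, or if $d$ is prime to
$\deg(A)/d$. So every case of \cite[Theorem 7.3]{Kra} is included.

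\begin{proof}
The variety $X$ has a point over a field $K$ exactly when
$\ind A_K\mid d$. By \eqref{divides} for $V_d(A)$, every admissible
algebra has degree divisible by $e$. By lemma \ref{separable}, lemma
\ref{class} and proposition \ref{criterion}, it is then enough to show
that $X$ is linked in every degree divisible by $e$. Remark
\ref{same_fields} allows us to replace $X$ by a variety having points
over the same fields.

In case (1), the primary decomposition shows that $A$ is Brauer
equivalent to $B\otimes B'$, with $\ind B=e$ and $\ind B'=d$. We may
take $\deg B>1$. Then $\ind A_K\mid d$ if and only if $K$ splits $B$, so
proposition \ref{sb1} for $V_1(B)$ applies.

In case (2), use proposition \ref{sb2} for $V_2(A)$.

In case (3), use $V_2(D)$, where $D$ is the division algebra of degree
$4$ underlying $A$. The Pl\"ucker embedding identifies
$\mathrm{Gr}(2,4)$ with a quadric in $\bP^5$, equivariantly for
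$\mathrm{PGL}_4$. Twisting it gives $V_2(D)\cong V(B,\gamma)$. Here
$B=\lambda^2D$ has degree $6$ and is Brauer equivalent to
$D^{\otimes2}$, and $\gamma$ is its canonical orthogonal involution
\cite[\S10]{KMRT}. As $\ind B$ is a power of $2$ dividing $6$, it
divides $2$. So this variety is linked in every even degree by
proposition \ref{orth} below, whose proof does not use the present
section.
\end{proof}

\section{Involution varieties}\label{inv}

\subsection{Orthogonal involution varieties}

Let $X=V(A,\sigma)$. The form $b(v,v')=\form{v}{\ell v'}$ is defined
over $F$, and $b(v,v)=q(v)$.

\begin{Prop}\label{orth}
The variety $X$ is linked in every even degree $m$ with $\ind A\mid m$.
\end{Prop}

\begin{proof}
Let $T$ consist of the
$(\omega,\omega',\phi)\in\Alt(W)^2\times\Hom_A(W,A)$ with $\omega$
nondegenerate, and put
\[
a=\omega^{-1}(\omega'+\phi^*b).
\]
For given $\omega$ and $\phi$, an operator $a$ has this form exactly
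when $\omega a-\phi^*b$ is alternating, that is, when
\begin{equation}\label{identity}
\omega(u,au)=q(\phi u)\qquad\text{for all }u\in U.
\end{equation}
The left side vanishes if $u$ is an eigenvector of $a$. This proves
hypothesis (a) of lemma \ref{key}.

For (b), let $(a,\phi)$ be a pair for $L$, built from $x$ and $\lambda$.
By \eqref{pair}, $U$ has a basis $u_1,\dots,u_m$ such that
$au_i=\lambda_iu_i$ and $v_i=\phi(u_i)$ spans the isotropic line $x_i$.
For an alternating form $\omega$ and $u=\sum c_iu_i$, equation
\eqref{identity} reads
\[
\sum_{i<j}c_ic_j(\lambda_j-\lambda_i)\,\omega(u_i,u_j)
=\sum_{i<j}c_ic_j\form{v_i}{v_j}.
\]
It therefore has exactly one alternating solution, given by
\begin{equation}\label{cauchy}
\omega(u_i,u_j)=\frac{\form{v_i}{v_j}}{\lambda_j-\lambda_i}
\qquad(i\ne j).
\end{equation}
The condition $\omega a-\phi^*b\in\Alt(W)$ is a system of linear
equations over $F$, so its unique solution $\omega$ is defined over $F$.

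It remains to choose $x$ and $\lambda$ so that $\omega$ is
nondegenerate. The requirement that the $\lambda_i$ be distinct and the
alternating matrix \eqref{cauchy} be invertible defines an open subset
of $(X(\Fb)\times\Fb)^m$. By lemma \ref{cell}(2), we need only see that
this subset is nonempty. Take isotropic vectors $v,v'$ with
$\form{v}{v'}=1$. Put $v_i=v$ for $i\le m/2$ and $v_i=v'$ for $i>m/2$,
and take any distinct $\lambda_i$. The matrix becomes
\[
\begin{pmatrix}0&M\\-M^t&0\end{pmatrix},\qquad
M=\Bigl(\frac1{\lambda_j-\lambda_i}\Bigr)_{i\le m/2<j},
\]
and the Cauchy matrix $M$ is invertible.
\end{proof}

\begin{Thm}\label{0_orth}
For an algebra with orthogonal involution, $A_0(V(A,\sigma))=0$.
\end{Thm}

\begin{proof}
By \eqref{divides} and proposition \ref{orth}, any two admissible
algebras of the same even degree are linked. Apply lemma \ref{class} and
proposition \ref{criterion}(1).
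\end{proof}

\subsection{Symplectic involution varieties}

Now let $\sigma$ be symplectic, and let $X=V_2(A,\sigma)$. Since $A$ has
an involution, its exponent divides $2$ and its index is a power of $2$.

\begin{Prop}\label{symp}
If $\ind A\le4$, then $X$ is linked in degree $2$.
\end{Prop}

\begin{proof}
Here $\dim U=4$. The wedge product is a nondegenerate pairing
$\psi\cdot\theta$ on the alternating forms on $U$, the polar form of the
Pfaffian. We scale it to be defined over $F$. This is possible because,
for a nondegenerate $\omega_0\in\Alt(W)$, the ratio
$\Pf(\psi)/\Pf(\omega_0)$ is the Pfaffian norm of $\omega_0^{-1}\psi$
\cite[\S2.A]{KMRT}. If the radical of $\psi$ is a plane $N$, then $\psi$
is the wedge product of two linear equations for $N$, so
\begin{equation}\label{wedge}
\psi\cdot\theta=0\iff\theta|_N=0.
\end{equation}

Given $(\omega,\omega',\eta,\phi)\in\Alt(W)^3\times\Hom_A(W,A)$, put
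$\theta=\phi^*\form{\ }{\ }$ and
\[
\pi(\psi)=(\eta\cdot\theta)\,\psi-(\psi\cdot\theta)\,\eta .
\]
Then $\pi(\psi)\cdot\theta=0$ for all $\psi$. Let $T$ be the open set
where $\pi(\omega)$ is nondegenerate, and put
$a=\pi(\omega)^{-1}\pi(\omega')$. By lemma \ref{pencil}(1), an
eigenspace of $a$ has even dimension and is the radical of some
$\pi(\omega'-\mu\omega)$. If it is a plane, its image under $\phi$ is
totally isotropic by \eqref{wedge}. This proves hypothesis (a) of lemma
\ref{key}.

For (b), let $L$ be admissible of degree $2$. By lemma \ref{cell}(2) we
may choose $x\in X(L)$ so that the planes $x_1,x_2$ are not orthogonal
to each other. The resulting pair $(a,\phi)$ has $\theta\ne0$. Write
$a=\omega^{-1}\omega'$ as in lemma \ref{pencil}(2). The form
$\omega'-\lambda_i\omega$ has radical $x_i$, so
$(\omega'-\lambda_i\omega)\cdot\theta=0$ for $i=1,2$ by \eqref{wedge}.
Hence $\omega\cdot\theta=\omega'\cdot\theta=0$. For any $\eta\in\Alt(W)$
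with $\eta\cdot\theta=1$, we get $\pi(\omega)=\omega$ and
$\pi(\omega')=\omega'$, as required.
\end{proof}

For an \'etale algebra $L$ of degree $m\geq2$, let $L'$ and $L''$ be the
\'etale algebras whose geometric points are the ordered and the
unordered pairs of distinct geometric points of $\Spec L$. Then $L'$ has
rank $m-1$ over $L$ and rank $2$ over $L''$, and $L''$ has degree
$\binom m2$.

\begin{Thm}\label{0_symp}
If $\sigma$ is symplectic and $\ind A\le4$, then
$A_0(V_2(A,\sigma))=0$.
\end{Thm}

\begin{proof}
By proposition \ref{symp} there is an admissible quadratic algebra $E$.
Let $L$ be admissible of degree $m=2n$. Both $L'$ and $E\otimes L''$ are
admissible quadratic algebras over $L''$. Applying proposition
\ref{symp} over each field factor of $L''$ and pushing forward to $X$,
we find $[L']=[E\otimes L'']$. By \eqref{rank}, this says
\[
(m-1)[L]=n(m-1)[E].
\]
Also $2[L]=[E\otimes L]=m[E]$, so $m[L]=nm[E]$. Subtracting gives
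$[L]=n[E]$, and proposition \ref{criterion}(1) applies.
\end{proof}

\begin{Rem}
The R-triviality statements \cite[Theorems 8.7 and 8.12]{Kra} also
follow. Suppose that every finite extension of $F$ has degree a power of
$2$, and let $X$ be as in theorem \ref{0_orth} or \ref{0_symp}. If
$X(F)\neq\emptyset$, then $X$ is linked in degree $1$. Otherwise $\ind
X$ is even, and \eqref{divides} together with proposition \ref{orth} or
\ref{symp} shows that $X$ is linked in degree $\ind X$. In both cases
$X^{(\ind X)}$ is R-trivial by proposition \ref{criterion}(2).
\end{Rem}

This completes the proof of Krashen's vanishing theorems. By counting
pairs in a family, we can also drop the hypothesis on the index.

\begin{Thm}\label{0_symp_all}
For an algebra of any index with symplectic involution,
$A_0(V_2(A,\sigma))=0$.
\end{Thm}

\begin{proof}
Let $L_0,L_1$ be admissible for $X$, of the same even degree $m$. They
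are also admissible for $V_2(A)$. By \eqref{divides} and proposition
\ref{sb2}, they are joined by a link $C\to S$ with a morphism $C\to
V_2(A)$. Let $C'$ be the complement of the diagonal in $C\times_SC$, and
let $C''$ be its quotient by the exchange of factors. The fibers of $C'$
and $C''$ over $i=0,1$ are $\Spec L_i'$ and $\Spec L_i''$. Since $C'$ is
an \'etale double cover of $C''$ and maps to $V_2(A)$, \eqref{divides}
shows that $\ind A_K\mid4$ for the residue field $K$ of every point of
$C''$.

Apply proposition \ref{symp} at the generic points of $C''$. It gives a
quadratic \'etale algebra $E$ over the ring of rational functions of
$C''$, with $X(E)\ne\emptyset$. Let $Z$ be the normalization of $\bP^1$
in $E$. Then $Z$ maps to $X$, and its fibers $Z_0,Z_1$ over $0,1$ have
the same class in $\CH_0(X)$.

Over $S$, the curve $Z$ is finite and flat of degree $2$ over $C''$. So
for each field factor $K$ of $L_i''$, the parts of $Z_i$ and of $\Spec
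L_i'$ lying over $K$ both give zero cycles of degree $2$ on $X_K$. They
are rationally equivalent by theorem \ref{0_symp}. Pushing forward to
$X$, we see that $Z_i$ has class $[L_i']=(m-1)[L_i]$. Hence the odd
number $m-1$ annihilates $[L_0]-[L_1]$.

Finally, let $M$ be a separable splitting field of $A$ of degree $\ind
A$. It is admissible, and \eqref{rank} gives
$\ind(A)[L_i]=[L_i\otimes M]=m[M]$ for $i=0,1$. So a power of $2$ also
annihilates $[L_0]-[L_1]$. Therefore $[L_0]=[L_1]$, and proposition
\ref{criterion}(1) applies.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[Bor91]{Bor}
A.~Borel.
\newblock {\em Linear algebraic groups}, second edition.
\newblock Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[CH26]{CH}
D.~C-Ramachandran and A.~Hogadi.
\newblock Zero cycles on Severi--Brauer flag varieties.
\newblock arXiv:2605.20053.

\bibitem[CM06]{CM}
V.~Chernousov and A.~Merkurjev.
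\newblock Connectedness of classes of fields and zero-cycles on
projective homogeneous varieties.
\newblock {\em Compos. Math.}, 142:1522--1548, 2006.

\bibitem[Ful98]{Ful}
W.~Fulton.
\newblock {\em Intersection theory}, second edition.
\newblock Springer, 1998.

\bibitem[GLL13]{GLL}
O.~Gabber, Q.~Liu, and D.~Lorenzini.
\newblock The index of an algebraic variety.
\newblock {\em Invent. Math.}, 192:567--626, 2013.

\bibitem[Jou83]{Jou}
J.-P. Jouanolou.
\newblock {\em Th\'eor\`emes de Bertini et applications}.
\newblock Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[Kar90]{Kar}
N.~A. Karpenko.
\newblock Algebro-geometric invariants of quadratic forms.
\newblock {\em Algebra i Analiz}, 2(1):141--162, 1990.

\bibitem[KMRT98]{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost, and J.-P. Tignol.
\newblock {\em The book of involutions}.
\newblock American Mathematical Society, 1998.

\bibitem[Kra10]{Kra}
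D.~Krashen.
\newblock Zero cycles on homogeneous varieties.
\newblock {\em Adv. Math.}, 223:2022--2048, 2010.
\newblock Numbering follows arXiv:math/0501399.

\bibitem[Kra14]{Kra2}
D.~Krashen.
\newblock Torsion in Chow groups of zero cycles of homogeneous
projective varieties.
\newblock arXiv:1409.1888.

\bibitem[KS04]{KS}
D.~Krashen and D.~J. Saltman.
\newblock Severi-Brauer varieties and symmetric powers.
\newblock In {\em Algebraic transformation groups and algebraic
varieties}, Encyclopaedia Math. Sci. 132, pages 59--70. Springer, 2004.

\bibitem[Mer95]{Mer}
A.~S. Merkurjev.
\newblock Zero cycles on some involution varieties.
\newblock {\em Zap. Nauchn. Sem. POMI}, 227:93--105, 1995.

\bibitem[Swa89]{Swan}
R.~G. Swan.
\newblock Zero cycles on quadric hypersurfaces.
\newblock {\em Proc. Amer. Math. Soc.}, 107:43--46, 1989.

\end{thebibliography}

\end{document}
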